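# The heavy-traffic constant of the dynamic traveling repairman problem: a disproof of the Bertsimas–van Ryzin conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertsimas and van Ryzin conjectured in 1993 that serving demands in batches along optimal traveling salesman tours is asymptotically optimal for the dynamic traveling repairman problem. The resulting constant $\beta^2/2$ is now often quoted as a lower bound for all policies. We show that the conjecture is false, even for spatially unbiased policies. We prove that the optimal mean system time has an exact heavy-traffic asymptotic with a universal constant $\kappa$, give a variational formula for $\kappa$, and construct policies that approach it. We prove $0.1487\le\kappa<\beta^2/2$, which improves both known bounds.

## 1. Introduction

### 1.1 The problem

Let $\Omega\subset\mathbb R^2$ be compact and convex. Let $f$ be a probability density supported in $\Omega$ that is bounded and continuous almost everywhere. Write $f(A)=\int_Af$.

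Demands arrive as a Poisson process of rate $\lambda$. They have independent locations with density $f$, and independent service times distributed as $S$, where $0<\mathbb ES$ and $\mathbb ES^2<\infty$. There are $m$ vehicles, moving in $\Omega$ at speed at most $v$. A vehicle serves one demand at a time by standing at its location. The load is $\rho=\lambda\,\mathbb ES/m<1$.

A *policy* chooses the initial positions, the motion and the services. Its decisions up to time $t$ may depend on the arrivals up to time $t$ and on independent randomness. For $f(A)>0$ put
$$T_A=\limsup_{t\to\infty}\frac{\mathbb E[\text{total system time of the demands arriving in }A\times[0,t]]}{\lambda t\,f(A)}.$$
The mean system time is $T=T_\Omega$. A policy is *unbiased* if $T_A=T$ for every Borel set $A$ with $f(A)>0$. Let $T^*$ be the infimum of $T$ over all policies, and $T_u^*$ the infimum over unbiased policies.

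*Heavy traffic* means $\rho\uparrow1$ with only $\lambda$ varying. Put
$$\Lambda=\frac{\lambda}{m^2v^2(1-\rho)^2},\qquad I(f)=\Big(\int f^{2/3}\Big)^3,\qquad I_u(f)=\Big(\int f^{1/2}\Big)^2.$$

### 1.2 Previous results

Beardwood, Halton and Hammersley [4] proved that the shortest tour through a unit-intensity Poisson process in $[0,R]^2$ has expected length $(\beta+o(1))R^2$, where $0<\beta\le0.922$. Dong and Cao [9] recently obtained $0.6421\le\beta\le0.8810$. Numerically, $\beta\approx0.712$.

Bertsimas and van Ryzin [5, 6, 7] proved, under regularity assumptions, that
$$\frac4{9\pi}\le\liminf\frac{T^*}{\Lambda I(f)}\le\limsup\frac{T^*}{\Lambda I(f)}\le\frac{\beta^2}2,\tag{1}$$
and likewise for $T_u^*$ with $I_u(f)$. The two constants are about $0.1415$ and $0.253$. The upper bound comes from collecting batches in small subregions and serving each batch along an optimal tour. They conjectured that the upper bound is sharp.

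The vehicle routing literature often states this conjecture as a theorem, citing Xu's thesis [19]. See equations (4)–(5) of [16] and equation (8) of [17]. I know the thesis only through such citations. Recent work [8] determines the order of $T^*$ in a more general model, but not its constant.

### 1.3 New results

Let $\mathbb T$ be the unit square with opposite sides identified. For finite $B\subset\mathbb T$, let $L(B)$ be the length of a shortest closed curve in $\mathbb T$ through $B$, with $L(\emptyset)=0$.

**Definition.** A *cell rule* has a rate $n>0$ and an integer horizon $J\ge1$. Points arrive in $\mathbb T\times[0,J]$ as a Poisson process of intensity $n$ and are held. At each time $j=1,\dots,J$ the rule releases a subset $B_j$ of the held points. This subset may depend on the arrivals up to time $j$ and on an independent random element. At time $J$ all remaining points are released. Put
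$$\ell=\frac1{nJ}\,\mathbb E\sum_{j=1}^J\big(L(B_j)+8\big),\qquad H=\frac1J\,\mathbb E[\text{sum of the holding times}].$$
Thus $\ell$ is the travel per point and $H$ is the mean number of points held. Define
$$\kappa=\inf\ \ell^2H,$$
where the infimum is over all $n$, $J$ and cell rules.

**Theorem 1.** For all $\Omega,f,m,v,S$ as above, in heavy traffic,
$$T^*\sim\kappa\,I(f)\,\Lambda,\qquad T_u^*\sim\kappa\,I_u(f)\,\Lambda.$$

**Theorem 2.** $\;0.1487\le\kappa<\beta^2/2$.

**Theorem 3.** Let $\kappa_k$ be the infimum of $\ell^2H$ over rules with $n=k^3$ and $J=k^2$. Then $\kappa\le\kappa_k\le\kappa+C/k$ for an absolute constant $C$.

So the limit in (1) exists, and it equals neither endpoint. The conjecture fails for every density and every number of vehicles. The lower bounds quoted in [16, 17] therefore do not hold for all causal policies.

The lower bound in Theorem 1 holds even if service times are known on arrival and preemption is allowed. The policies constructed for the upper bound use neither option. They use memory and randomization, and they are stationary in time.

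### 1.4 Method

The proof of Theorem 1 adapts the idea that Hu, Dong and Perry [12] used for polling systems with large switchover times. They reduce long-run optimal control to an optimization over closed orbits that may span arbitrarily many polling cycles. For the lower bound, they cut a long stretch out of an arbitrary policy and close it up. For the upper bound, they realize any closed orbit by a polling policy that leaves a prescribed part of each queue behind.

Cell rules play the role of their closed orbits. Their orbits record only fluid queue lengths. Ours must retain the positions of the points, because the gain comes from choosing which demands to leave behind.

The patching lemma below is Karp's [13], and staggering the visits to subregions comes from [6]. Rare local configurations were used to separate constants of static problems in [11, 18]. Tours through a fraction of the points were studied in [1]. Section 7 uses the component-counting approach to spanning trees of [3].

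## 2. Tools

We use four standard results.

* **Mecke's formula** [15]. If $\Pi$ is Poisson with intensity measure $\nu$, then $\mathbb E\sum_{z\in\Pi}F(z,\Pi)=\int\mathbb EF(z,\Pi\cup\{z\})\,\nu(dz)$ for $F\ge0$.
* **Kingman's bound** [14]. If $\xi_1,\xi_2,\dots$ are i.i.d. with mean zero and $d>0$, then $\mathbb E\sup_{k\ge0}(\xi_1+\dots+\xi_k-kd)\le\operatorname{Var}(\xi_1)/(2d)$.
* **Few's bound** [10]. $L(B)\le C\sqrt{1+|B|}$ for an absolute constant $C$.
* **Necklace splitting** [2]. Given two atomless probability measures on an interval, it can be partitioned into $m$ finite unions of intervals, each of mass $1/m$ under both measures.

**Lemma 4 (patching).** Let $Q$ be a square of side $a$. Consider finitely many plane curves of total length $D$. Suppose all their endpoints lie on $\partial Q$, except for $k$ endpoints inside $Q$. Then some closed curve of length at most $D+6a+ka/2$ contains all the curves and $\partial Q$.

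*Proof.* Extend each exceptional endpoint to $\partial Q$, at cost at most $a/2$. The curves and $\partial Q$ now form a connected multigraph whose vertices lie on $\partial Q$. The number of odd-degree vertices is even. There are two ways to pair consecutive odd vertices along $\partial Q$, and the cheaper one costs at most $2a$. Add those arcs and take an Euler circuit. ∎

Cut an optimal torus tour along the sides of the unit square and apply Lemma 4 with $k\le2$. This gives:

**(P)** Some closed plane curve of length at most $L(B)+7$ contains $B$ and the boundary of the unit square.

## 3. Leaving demands behind: $\kappa<\beta^2/2$

With $J=1$ we have $H=n/2$ and $\ell\le(\beta+o(1))/\sqrt n$, which gives the conjectured constant. We do strictly better with $J=2$.

Call a $72\times72$ square a *block*, and divide it into 144 squares of side 6. A block is *sparse* for a finite set $X$ if $X$ has exactly one point in the central unit square of each of these 144 squares, and no other point in the block. Write $L_0$ for optimal tour length in the plane.

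**Lemma 5.** If the block $Q$ is sparse for $X$, then $L_0(X\setminus Q)\le L_0(X)-2|X\cap Q|$.

*Proof.* Each of the 144 points is at distance at least $5/2$ from the boundary of its square of side 6. An optimal tour therefore has length at least $5\cdot144=720$ in the interior of $Q$. Delete that part of the tour. The remaining curves end on $\partial Q$, and Lemma 4 reconnects them at cost at most $6\cdot72=432$. The saving is at least $288=2\cdot144$. ∎

Let $R$ be a multiple of 72 and take $n=R^2$. Magnify the torus to side $R$ and tile it with blocks. The arrivals $\Pi_1,\Pi_2$ in the two unit time intervals are independent unit-intensity Poisson processes.

Let $\Delta$ be the set of points of $\Pi_1$ that lie in blocks sparse for $\Pi_1$. A block is sparse with probability $e^{-5184}$. Hence
$$\mathbb E|\Delta|=pR^2,\qquad p=e^{-5184}/36.$$
Use the rule
$$B_1=\Pi_1\setminus\Delta,\qquad B_2=\Pi_2\cup\Delta,$$
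and let $R\to\infty$.

*First tour.* Apply Lemma 5 to the sparse blocks one at a time. Torus tours are no longer than plane tours, so the expected length is at most $(\beta-2p+o(1))R^2$.

*Second tour.* Take an optimal tour of $\Pi_2$. For each $x\in\Delta$, add a round trip to $x$ from the nearest point of $\Pi_2$ on the torus. Since $\Delta$ is independent of $\Pi_2$, the mean cost per point tends to $2\int_0^\infty e^{-\pi r^2}dr=1$. The event $\Pi_2=\emptyset$ has probability $e^{-R^2}$ and contributes $o(1)$. The expected length is thus at most $(\beta+p+o(1))R^2$.

*Holding.* A point waits $1/2$ on average for the next integer time. The points of $\Delta$ wait one further unit.

Scaling back to the unit torus,
$$\ell\le\frac{\beta-p/2+o(1)}R,\qquad H=\frac{(1+p)R^2}2.$$
Since $\beta<1$,
$$\kappa\le\frac{(\beta-p/2)^2(1+p)}2\le\frac{\beta^2}2\,e^{-p(1/\beta-1)}<\frac{\beta^2}2.$$
This proves the upper bound in Theorem 2. ∎

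## 4. Closing an arbitrary policy: the lower bound in Theorem 1

Measure time in units of $1/\lambda$. The arrival rate is then 1 and $\mathbb ES=m\rho$. As $\rho\to1$, the moment $\mathbb ES^2$ stays bounded, and the speed, still called $v$, stays between positive constants. Put
$$\varepsilon=1-\rho,\qquad\delta=mv\varepsilon.$$
Theorem 1 now says that $\delta^2T^*\to\kappa I(f)$ and $\delta^2T_u^*\to\kappa I_u(f)$.

Fix a policy with $T<\infty$. Let $N(t)$ be the number of demands present, and $N_Q(t)$ the number in a set $Q$. Let $D(t)$ be the total distance traveled by time $t$.

Since $\limsup t^{-1}\int_0^t\mathbb EN(s)\,ds\le T$, there is a sequence $t\to\infty$ along which $\mathbb EN(t)$ is bounded. By Cauchy–Schwarz, the demands present at time $t$ have expected total service requirement at most $(t\,\mathbb ES^2\,\mathbb EN(t))^{1/2}$. So the expected time spent serving is at least $m\rho t-O(\sqrt t)$. Vehicles do not move while serving. Hence, along this sequence,
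$$\mathbb EN(t)=O(1),\qquad\mathbb ED(t)\le\delta t+o(t).\tag{2}$$

**Lemma 6 (closing).** Let $Q$ be a square of side $a$ on which $f\ge g$, for a constant $g>0$. Let $t_1=t_0+Jh$, where $t_0\ge0$ and $h>0$. Let $D_Q$ be the distance traveled in the interior of $Q$ during $[t_0,t_1]$. Then there is a cell rule with rate $n=ga^2h$ and horizon $J$ such that
$$\ell\le\frac{\mathbb ED_Q}{anJ}+\frac{m+14}n+\frac{C\sqrt{1+\mathbb EN_Q(t_1)}}{nJ},\qquad H\le\frac1{Jh}\int_{t_0}^{t_1}\mathbb EN_Q(s)\,ds+n.$$

*Proof.* Thin the arrivals in $Q\times[t_0,t_1]$ independently to constant intensity $g$. Divide $[t_0,t_1]$ into $J$ rounds of length $h$. At the end of each round, release the retained demands that the policy completed in that round. At $t_1$, also release all retained demands still present. Rescale space by $a$ and time by $h$.

This is a cell rule. Its independent random element consists of all other arrivals, the service times, and the policy's own randomness.

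In one round, the completed demands lie on finitely many pieces of the vehicles' paths through the interior of $Q$. At most $2m$ endpoints of these pieces are off $\partial Q$. By Lemma 4, those demands lie on a closed curve whose length exceeds that round's travel in $Q$ by at most $(m+6)a$. The extra demands released at $t_1$ can be added using Few's bound. Summing over rounds and applying Jensen's inequality gives the bound on $\ell$.

Each retained demand is held at most $h$ longer than it is present in the system during $[t_0,t_1]$. This gives the bound on $H$. ∎

Fix a grid of mesh $a$. Let $Q_i$ be the grid squares on which $g_i=\inf_{Q_i}f$ is positive. Along a subsequence of (2), let $d_i$ be the limiting mean distance traveled per unit time in the interior of $Q_i$. Let $\bar N_i$ be the limiting time average of $\mathbb EN_{Q_i}$. Then
$$\sum_id_i\le\delta,\qquad\sum_i\bar N_i\le T.$$

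Apply Lemma 6 on $[0,t]$ with $J=\lceil t\delta^{3/2}\rceil$. As $t\to\infty$, the round length tends to $h=\delta^{-3/2}$ and the last term in the bound on $\ell$ vanishes. Put $M_i=\bar N_i+g_ia^2h$. The inequality $\ell^2H\ge\kappa$ becomes
$$d_i+\frac{(m+14)a}h\ge\sqrt\kappa\,\frac{g_ia^3}{\sqrt{M_i}}.$$
Summing over $i$,
$$\delta+O(\delta^{3/2})\ge\sqrt\kappa\sum_i\frac{g_ia^3}{\sqrt{M_i}},\tag{3}$$
where the error term does not depend on the policy.

We have $\sum_iM_i\le T+h$. By Hölder's inequality, the sum in (3) is at least $(\sum_ia^2g_i^{2/3})^{3/2}(T+h)^{-1/2}$. Since $\delta^2h\to0$,
$$\liminf\delta^2T^*\ge\kappa\Big(\sum_ia^2g_i^{2/3}\Big)^3.$$

For an unbiased policy, $M_i\le(T+h)f(Q_i)$. Then (3) gives
$$\liminf\delta^2T_u^*\ge\kappa\Big(\sum_i\frac{a^2g_i}{\sqrt{f(Q_i)/a^2}}\Big)^2.$$

Let $a\to0$. By bounded convergence, the two sums tend to $\int f^{2/3}$ and $\int f^{1/2}$. ∎

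## 5. Realizing a cell rule by polling: the upper bound in Theorem 1

We construct *stationary* policies. These are defined for arrivals on the whole time axis, and their law is invariant under time shifts. Such a policy is run from time 0 by simulating the earlier arrivals.

Let $W(x)$ be the mean system time of a demand added at location $x$ at time 0. By Mecke's formula,
$$T_A=\frac1{f(A)}\int_AfW.$$

Take $m=1$ for now. Keep the units of Section 4 and put $\tau=\delta^{-2}$.

**Proposition 7.** Fix a cell rule and put $K=\ell^2H$. Let congruent squares $Q_i$ tile a square containing $\Omega$. Let $g$ and $w$ take positive constant values $g_i$ and $w_i$ on $Q_i$, with $g_i$ rational and $g\ge f$. Suppose that
$$\theta:=\sqrt K\int\sqrt{g/w}<1.$$
Then for every $\eta>0$ and all sufficiently small $\delta$, some stationary policy satisfies $W(x)\le(w(x)+\eta)\tau$ for all $x\in\Omega$.

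*Proof.* Fix a large integer $q$. All asymptotics are as $\delta\to0$, and implied constants may depend on $q$.

**Step 1: cells and zones.** Tile $Q_i$ with square *cells* of side
$$a_i\sim\delta\sqrt{H/(g_iw_i)}.$$
Define the round length and the epoch length by
$$h_i=\frac n{g_ia_i^2}\sim\frac{nw_i}H\,\tau,\qquad P_i=Jh_i.$$
The $P_i$ have rational ratios. Let $\Theta$ be uniform over a common period.

Divide $Q_i$ into *zones* $Z_{i,0},\dots,Z_{i,q-1}$, each made of consecutive columns of cells, such that
$$f(Z_{i,c})=f(Q_i)/q+O(\delta).$$
This is possible because $f$ is bounded. The epochs of $Z_{i,c}$ begin at the times $\Theta+(c/q+e)P_i$, $e\in\mathbb Z$. Each epoch consists of $J$ rounds.

Add dummy demands with intensity $g-f$ and zero service time. In each cell and each epoch, rescale the arrivals to $\mathbb T\times[0,J]$. Translate them by a fresh uniform element of $\mathbb T$, and run an independent copy of the cell rule. The rule sees neither the service times nor which demands are dummies.

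Because of the translation, the law of a demand's holding time does not depend on its location within $Q_i$. Because of $\Theta$, its arrival time is uniform within its epoch. By Mecke's formula, its mean holding time is therefore
$$h_iH/n=(w_i+o(1))\tau.\tag{4}$$

**Step 2: jobs.** At the end of each round of a zone, the demands released in its cells form one *job*. To perform it, the vehicle leaves a fixed depot, passes through the lower left corners of the zone's cells in snake order, follows the curve (P) in each cell, and returns. Since $L$ is translation invariant, this route has length at most
$$C+\sum_{\text{cells}}a_i\big(L(B)+8\big),\tag{5}$$
where $B$ is the batch released in the cell and $C$ is independent of $\delta$. Projecting the route onto the convex set $\Omega$ does not lengthen it and fixes all real demands.

Define the duration of the job to be (5) divided by $v$, plus the service times. The vehicle idles if it finishes early. Jobs are performed in order of release.

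Let $X[s,t]$ be the total duration of the jobs released in $[s,t]$. The unfinished work at time $t$ is
$$V(t)=\sup_{s\le t}\big(X[s,t]-(t-s)\big).$$
Steps 3 and 4 are conditional on $\Theta$, and their bounds are uniform in $\Theta$, $s$ and $t$. Put $P=\max_iP_i$.

**Step 3: mean input.** The expected number of real demands released from $Z_{i,c}$ in a time interval $U$ is
$$f(Z_{i,c})\,\nu_i(U-\Theta-cP_i/q).$$
Here $\nu_i$ is a $P_i$-periodic measure with mass $P_i$ per period, and it does not depend on $c$.

On any interval, $\nu_i$ differs from Lebesgue measure by at most $P_i$. The average of its $q$ shifts has period $P_i/q$, so it differs by at most $P_i/q$. Also, the $O(\delta)$ errors in the zone masses sum to zero over $c$. Summing over all zones, the expected number of real demands released in $U$ is at most
$$|U|+P/q+O(\delta\tau).$$
Each of them brings mean service time $\rho$.

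By (5), the long-run mean travel time released per unit time is
$$\frac1v\sum_i\operatorname{area}(Q_i)\,g_ia_i\ell+O(1/\tau)=(\theta+o(1))\varepsilon.$$
Each zone's mean travel input is periodic, with mass $O(\varepsilon\tau)$ per period. Put $\mu=(1-\theta)\varepsilon/2$. For small $\delta$ we obtain
$$\mathbb EX[s,t]\le(1-\mu)(t-s)+P/q+o(\tau).\tag{6}$$

**Step 4: fluctuations.** The *type* of a job is its zone together with its round number in $\{1,\dots,J\}$. The number $M$ of types does not depend on $\delta$.

Jobs of one type belong to different epochs, so their durations are i.i.d. Each duration is a constant plus $O(\tau)$ independent cell contributions. These have bounded second moments, because a cell receives a Poisson$(nJ)$ number of demands per epoch. Each duration therefore has variance $O(\tau)$.

Fix $t$. For a type in $Q_i$, let $\xi_1,\xi_2,\dots$ be the centered durations, listed backward from time $t$. Put $d=\mu P_i/M$, which is of order $\varepsilon\tau$. If $k$ jobs of this type are released in $[s,t]$, then $\mu(t-s)/M\ge(k-1)d$. Hence (6) gives
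$$V(t)\le P/q+o(\tau)+\sum_{\text{types}}\Big(d+\sup_{k\ge0}(\xi_1+\dots+\xi_k-kd)\Big).$$
Apply Kingman's bound to each type separately. No independence between types is needed. We get
$$\mathbb EV(t)\le P/q+o(\tau)+O(\varepsilon\tau+1/\varepsilon)=P/q+o(\tau).\tag{7}$$
In particular, $V$ is finite and the stationary queue of jobs is well defined.

**Step 5: a tagged demand.** Add a demand at $(x,0)$. This affects one cell in one epoch. It increases $V$ at any time by at most the new total work of that cell in that epoch, which has mean $O(1)$.

Given $\Theta$, the demand is released at one of $J$ fixed times. It then leaves within the unfinished work at that time. Bound this by the sum of the unfinished work at all $J$ times. By (4) and (7),
$$W(x)\le w(x)\tau+JP/q+o(\tau),$$
uniformly in $x$. The limit of $P/\tau$ does not depend on $q$, so a large enough $q$ proves the proposition. ∎

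**One vehicle.** Take $w=cg^{-1/3}$ with any $c>K(\int g^{2/3})^2$. Since $f\le g$, Proposition 7 gives
$$\delta^2T\le c\int g^{2/3}+\eta.$$
Alternatively, take $w$ equal to any constant $c>K(\int g^{1/2})^2$. This gives
$$\delta^2\sup_xW(x)\le c+\eta.$$

We can choose $K$ arbitrarily close to $\kappa$. As $f$ is Riemann integrable, we can choose $g$ so that its two integrals above are arbitrarily close to those of $f$. Thus stationary policies achieve $\delta^2T\le\kappa I(f)+o(1)$, and other stationary policies achieve $\delta^2\sup W\le\kappa I_u(f)+o(1)$.

**Several vehicles.** Return to the original time units. Let $\alpha=2/3$ or $\alpha=1/2$, according to the criterion. Apply necklace splitting to the first-coordinate marginals of $f$ and of $f^\alpha/\int f^\alpha$. This partitions $\Omega$ into sets $A_1,\dots,A_m$, each a finite union of vertical strips, with equal shares of $\int f$ and of $\int f^\alpha$.

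Assign $A_j$ to vehicle $j$, which may still travel anywhere in $\Omega$. It faces arrival rate $\lambda/m$, load $\rho$ and density $f_j=mf\mathbf 1_{A_j}$. In the two cases, $I(f_j)=I(f)/m$ and $I_u(f_j)=I_u(f)/m$, respectively. The one-vehicle bounds therefore give
$$T^*\le(\kappa+o(1))I(f)\Lambda,$$
and a stationary policy with
$$\bar W:=\sup_xW(x)\le(\kappa+o(1))I_u(f)\Lambda.$$

**Exact unbiasedness.** Delay each demand at $x$ by the deterministic time $\bar W-W(x)$ before passing it to the last policy. A location-dependent time shift preserves the law of the stationary Poisson process. The mean system time is now exactly $\bar W$ at every location, so $T_u^*\le\bar W$.

This completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 3

Only the upper bound needs proof. Take $m=1$ and $f$ uniform on the unit square, in the units of Section 4. Fix $k$. By Theorem 1, we can choose $\delta$ so small that some policy has $T\le(\kappa+1/k)\delta^{-2}$, and such that $a=k^2\delta$ is the reciprocal of an integer.

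Put $n=k^3$, $J=k^2$ and $h=n/a^2$. Choose $Q$ uniformly among the $a^{-2}$ grid squares, and choose $t_0$ uniformly in $[0,t-Jh]$. Apply Lemma 6, treating both choices as part of the rule's randomness. The values $\ell$ and $H$ of the resulting rule are the averages over these choices.

Let $t\to\infty$ along (2). The average of $\mathbb ED_Q$ is at most $a^2Jh\delta+o(1)=nJ\delta+o(1)$. The averages of $\mathbb EN_Q(t_1)$ and of $(Jh)^{-1}\int_{t_0}^{t_1}\mathbb EN_Q$ are both at most $a^2T+o(1)$. Moreover, $a^2T\le\kappa k^4+k^3$. By Lemma 6 and Jensen's inequality,
$$\ell\le k^{-2}+C'k^{-3}+o(1),\qquad H\le\kappa k^4+2k^3+o(1),$$
with $C'$ absolute. Hence $\kappa_k\le\kappa+C/k$. ∎

## 7. The bound $\kappa\ge0.1487$

The constant $4/(9\pi)$ in (1) arises by counting every close pair of waiting demands as a usable tour edge. We improve it by showing that many waiting demands have overlapping neighborhoods, which reduces the number of usable edges.

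Fix a cell rule. We always have $H\ge n/2$ and $\ell\ge8/n$, so $\ell^2H\ge16/H$. We may therefore assume $H>100$.

Fix $0<r\le1/4$ and put $\omega=\pi r^2$. For finite $Y\subset\mathbb T$, form the graph that joins points at distance at most $r$. Let $\operatorname{rk}(Y)$ be the number of edges in a spanning forest of this graph. Let $Y^r$ be the union of the discs of radius $r$ centered at the points of $Y$.

Let $Y_t$ be the set of points held at time $t$, and let $i_t$ be its number of isolated vertices. Define
$$e(r)=\frac1{nJ}\,\mathbb E\sum_j\operatorname{rk}(B_j).$$

**Lemma 8.**
$$e(r)\le\min\Big\{\pi r^2H,\ \ 0.805\,\pi r^2H+\frac{0.39\,\ell}{\pi r}\Big\}.$$

*Proof.* We balance three quantities, each of which is zero at the start and at the end.

*Rank.* An arrival increases $\operatorname{rk}(Y_t)$ by the number of components within distance $r$ of it.

Let $z_j$ be the number of points that remain held and become isolated at release $j$. That release decreases the rank by at least $\operatorname{rk}(B_j)+z_j$. To see this, take spanning forests of $B_j$ and of the remaining set, and add one edge from each newly isolated point to $B_j$. The result is a forest.

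With $z=\sum_jz_j$, it follows that
$$nJ\,e(r)+\mathbb Ez\le n\,\mathbb E\int_0^J\sum_{G\text{ component of }Y_t}\operatorname{area}(G^r)\,dt.\tag{8}$$
The integrand is at most $\omega|Y_t|$, which proves the first bound.

Two discs of radius $r$ with centers at distance at most $r$ overlap in area at least $(\frac23-\frac{\sqrt3}{2\pi})\omega>0.39\,\omega$. So a component $G$ with $k\ge2$ points satisfies
$$\operatorname{area}(G^r)\le\big(k-0.39(k-1)\big)\omega\le0.805\,k\omega.$$
Thus (8) gives
$$nJ\,e(r)+\mathbb Ez\le0.805\,\omega HnJ+0.195\,n\omega\,\mathbb E\int_0^Ji_t\,dt.\tag{9}$$

*Isolated points.* Let $b$ be the number of points that are isolated on arrival. Each isolated held point acquires a neighbor at rate $n\omega$. Points become isolated only on arrival or at a release. Hence
$$n\omega\,\mathbb E\int_0^Ji_t\,dt\le\mathbb Eb+\mathbb Ez.\tag{10}$$

*Covered area.* Given the past, an arrival at time $t$ is isolated with probability $1-\operatorname{area}(Y_{t-}^r)$. By Fubini's theorem, its mean contribution of newly covered area is $\omega$ times this probability. So the expected total increase of $\operatorname{area}(Y_t^r)$ is $\omega\,\mathbb Eb$.

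Release $j$ decreases the covered area by at most $\operatorname{area}(B_j^r)$. The $r$-neighborhood of a curve of length $L$ has area at most $2rL+\pi r^2$. Therefore
$$\omega\,\mathbb Eb\le\mathbb E\sum_j\big(2rL(B_j)+\pi r^2\big)\le2r\ell\,nJ.\tag{11}$$

Substitute (10) and (11) into (9). The term $0.195\,\mathbb Ez$ on the right is absorbed by $\mathbb Ez$ on the left. This proves the second bound. ∎

Delete one edge from an optimal tour of a nonempty set $B$. The resulting path has at least $|B|-1-\operatorname{rk}(B)$ edges longer than $r$. Integrate over $r$, sum over batches and take expectations. The $-1$ is absorbed by the constant 8 in the definition of $\ell$, so
$$\ell\ge\int_0^{r_1}(1-e(r))\,dr\qquad\text{for every }r_1\le1/4.$$

Put $s=r\sqrt{\pi H}$ and $y=\ell\sqrt{\pi H}$. Since $H>100$, we may integrate up to $s=1.07$. Use the first bound of Lemma 8 for $s\le0.76$ and the second for larger $s$:
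$$y\ge\int_0^{0.76}(1-s^2)\,ds+\int_{0.76}^{1.07}\Big(1-0.805s^2-\frac{0.39\,y}{\pi s}\Big)ds\ge0.7127-0.0425\,y.$$
Thus $y\ge0.6836$, and $\ell^2H=y^2/\pi\ge0.1487$. This completes the proof of Theorem 2. ∎

## 8. What remains open

The gap between $\kappa$ and $\beta^2/2$ proved in Section 3 is extremely small, because the sparse block was chosen for a short proof. The policies of Section 5 approach the true optimum whatever the size of that gap. As with $\beta$ itself, the numerical value of $\kappa$ remains unknown. Theorem 3 reduces it to finite-horizon control problems with error $O(1/k)$.
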